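# A short proof of Henriot's theorem on systems of complexity one in the primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriot proved that a translation-invariant linear system of complexity one in $t$ variables has a solution with distinct coordinates in every subset of the primes up to $N$ of relative density at least $C(\log\log N)^{-1/(25t)}$. We give a short, self-contained proof, which yields the exponent $1/(2t+1)$. The only correlation estimate it needs is an elementary two-point estimate for a Selberg sieve weight.

## 1. Introduction

Let $V$ be an integer matrix with $t$ columns. It is *translation-invariant* if $V\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)$. Regard the coordinates $y_1,\dots,y_t$ as linear forms on $\ker_{\mathbb Q}V$. Following Green and Tao [10], $V$ has *complexity at most one* if, for every $i$, the forms $y_j$ with $j\ne i$ can be split into two classes, possibly empty, such that $y_i$ lies in the span of neither class. Let $\mathcal P_N$ be the set of primes up to $N$.

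**Theorem.** *Let $V$ be translation-invariant and of complexity at most one. There is a constant $C=C(V)$ such that, if $N\ge3$ and $A\subseteq\mathcal P_N$ satisfies*
$$|A|\ge C(\log\log N)^{-1/(2t+1)}\,|\mathcal P_N|,$$
*then $Vy=0$ for some $y\in A^t$ with distinct coordinates.*

This contains the main theorem of Henriot [12, Theorem 2], which has the exponent $1/(25t)$.

### Previous work

For sets of fixed positive relative density, the result is due to Green [7] for three-term progressions and follows from the Green–Tao theorem [9] in general. Doubly logarithmic bounds for three-term progressions were obtained by Helfgott and de Roton [11] and Naslund [14]. Henriot extended them to all systems of complexity one.

Much stronger bounds, which hold for arbitrary sets of integers, are now known for three-term progressions (Kelley and Meka [13]), binary systems (Filmus, Hatami, Hosseini and Kelman [5]) and $k$-configurations (Beker [1]).

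A 2026 preprint of OpenAI [15] gives the density bound $O_k(\exp(-c_k(\log N)^{\varepsilon_k}))$ for sets with no $k$-term progression. A sufficiently long progression contains a solution of $Vy=0$ with distinct coordinates, so this implies the theorem with a far better bound. Its proof is long and rests on the quasipolynomial inverse theorem for the Gowers norms. The transference bound of Teräväinen and Wang [18] for progressions of arbitrary length, $\exp(-(\log\log\log N)^{c_k})$, is too weak to imply the theorem.

### What is new

The contribution here is the proof, and no record is claimed for the bound. The simplest earlier proof of the full theorem that I know is Henriot's. Its ingredients are replaced as follows.

| Used in [12] | Used here |
|---|---|
| Linear forms condition for smooth sieve weights, via Fourier integrals and the zeta function | A two-point estimate, via the Chinese remainder theorem |
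| Normal forms and the weighted generalised von Neumann theorem of [10] | Lemma 1 and a truncation argument |
| Restriction estimates for the primes [8, 11] and Naslund's moment bounds [14] | The same two-point estimate |
| Twisted local Gowers norms and Shao's local inverse theorem [17] | The same Lemma 1 |

The only facts about primes that we quote are Bertrand's postulate, Chebyshev's bound $|\mathcal P_N|\gg N/\log N$, and Mertens' estimate $\prod_{p\le x}(1-1/p)^{-1}\asymp\log x$ for $x\ge2$.

Two observations make this possible. The first is to **leave a range of primes unsifted**. Write $L=\log N$. Passing to a residue class (the $W$-trick) can remove the influence of the primes only up to about $L$. This limits the pseudorandomness of the usual majorant; see [18, §1.1]. We remove the primes up to $\sqrt L$ in this way, sieve by primes above $L^{6t+14}$, and ignore those in between. By Mertens' estimate this costs only a constant factor in density. In return, the majorant is pseudorandom to within a large negative power of $L$. We can then afford to bound the normalised indicator function of $A$ trivially by $L$.

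The second observation is that, in suitable coordinates, one application of Parseval's identity bounds a local count of solutions by a local Fourier coefficient. No inverse theorem is then needed.

The remaining ideas are borrowed. The transference scheme is Green's [7]. Taking a large $W$ and controlling the smoothed function by pair correlations comes from Helfgott and de Roton [11]. The density increment on Bohr sets follows Bourgain [2]. The truncation argument is the densification method of Conlon, Fox and Zhao [3, 4], recently used quantitatively in [6, 18]. The sieve weights are Selberg's [16]. Everything we need from these sources is proved below.

## 2. Preliminaries

Implied constants depend only on $V$, and "large" means large in terms of $V$.

Fix $i$ and its two classes. By linear algebra there are $v,v'\in\ker_{\mathbb Q}V$ with $v_i=v'_i=1$, such that $v$ vanishes on the first class and $v'$ on the second. Put $u=v-v'$. Do this for every $i$ and clear denominators. We obtain an integer $m\ge1$ and integer vectors $u^i,v^i\in\ker V$ with
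$$u^i_i=0,\qquad v^i_i=m,\qquad v^i_j\in\{0,u^i_j\}\quad(j\ne i).\tag{1}$$

Let $M>m$ be prime and $G=\mathbb Z/M\mathbb Z$. Write $e(x)=\exp(2\pi\mathrm i x/M)$ and $\hat f(\xi)=\mathbb E_{x\in G}f(x)e(-\xi x)$. Put
$$K=\{y\in G^t:Vy=0\},\qquad T(f_1,\dots,f_t)=\mathbb E_{y\in K}\prod_j f_j(y_j),\qquad T(f)=T(f,\dots,f).$$
If $y$ is uniform on $K$, then each $y_i$ is uniform on $G$, since $\mathbf 1\in K$. So is $y_i-y_j$ for $i\ne j$, since this form equals $m$ at $v^i$ or at $v^i-u^i$.

**Lemma 1.** *Let $X,Y\subseteq G$ be nonempty, $y\in G^t$ and $1\le i\le t$. Let $f_1,\dots,f_t:G\to\mathbb C$ satisfy $|f_j|\le1$ for $j\ne i$. Then*
$$\Big|\mathbb E_{a\in X,\,b\in Y}\prod_j f_j(y_j+au^i_j+bv^i_j)\Big|\le\sqrt{\frac{|X+Y|}{|X|}}\;\max_{\xi\in G}\big|\mathbb E_{b\in Y}f_i(y_i+mb)e(\xi b)\big|.$$

*Proof.* By (1), the product has the form $F(b)P(a)Q(a+b)$, where $F(b)=f_i(y_i+mb)$ and $|P|,|Q|\le1$. Set $F$, $P$, $Q$ equal to zero outside $Y$, $X$, $X+Y$ respectively. The average is then
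$$\frac{M^2}{|X||Y|}\sum_\xi\hat F(\xi)\hat P(\xi)\hat Q(-\xi).$$
The maximum in the statement equals $\frac M{|Y|}\|\hat F\|_\infty$. By Cauchy–Schwarz and Parseval, $\sum_\xi|\hat P(\xi)\hat Q(-\xi)|\le\sqrt{|X||X+Y|}/M$. ∎

Taking $X=Y=G$ and averaging over $y\in K$ gives, for all complex functions and every $i$,
$$|T(f_1,\dots,f_t)|\le\|\hat f_i\|_\infty\prod_{j\ne i}\|f_j\|_\infty.\tag{2}$$

For $\Gamma\subseteq G$, the *Bohr set* $B(\Gamma,\rho)$ consists of those $x\in G$ for which $\xi x/M$ is within $\rho$ of an integer for all $\xi\in\Gamma$. For a subgroup $H\le G^s$ and $0<\rho\le1$,
$$|H\cap B(\Gamma,\rho)^s|\ge\rho^{s|\Gamma|}|H|.\tag{3}$$
To see this, map $H$ to $(\mathbb R/\mathbb Z)^{s|\Gamma|}$ by $y\mapsto(\xi y_j/M)_{\xi,j}$. By averaging, some cube of side $\rho$ has at least $\rho^{s|\Gamma|}|H|$ preimages. Now subtract one of these from all of them.

## 3. Counting solutions for bounded functions

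**Proposition 2.** *If $g:G\to[0,1]$ has mean $\alpha>0$, then $T(g)\ge\exp(-O(\alpha^{-2t-1}))$.*

*Proof.* Let $n=\lceil C_0\alpha^{-t}\rceil$, where $C_0$ is a large constant. Call an integer $k\ge0$ *attainable* if there are a set $\Gamma\subseteq G$ with $|\Gamma|\le k$ and a random variable $x\in G$ such that
$$\mathbb E\,g(x+h)\ge\alpha+k/n\qquad\text{for all }h\in B(\Gamma,n^{-10k}).$$
A uniform $x$ shows that $0$ is attainable. Since $g\le1$, every attainable $k$ is less than $n$. Fix the largest attainable $k$, together with its $\Gamma$ and $x$. Put
$$\gamma=\alpha+k/n\le1,\qquad\rho=n^{-10k},\qquad g_0=g-\gamma,$$
so that $|g_0|\le1$.

**Step 1: two almost invariant sets.** If $n^{-10n}\le r\le1$, there is a nonempty $S\subseteq B(\Gamma,2r)$ with $|S+B(\Gamma,r/n^4)|\le(1+1/n)|S|$. Otherwise the sets $B(\Gamma,r+\ell r/n^4)$, for $\ell=0,\dots,n^4$, would grow by a factor of at least $1+1/n$ at each step. Then (3) would give $|B(\Gamma,2r)|\ge2^{n^3}n^{-10n^2}M>M$.

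Let $X$ be such a set for $r=\rho/n$, and $Y$ one for $r=\rho/n^6$. Since $Y\subseteq B(\Gamma,\rho/n^5)$, we have
$$X,Y\subseteq B(\Gamma,2\rho/n),\qquad|X+Y|\le2|X|,\qquad|Y+B(\Gamma,\rho/n^{10})|\le(1+1/n)|Y|.\tag{4}$$

**Step 2: the maximality of $k$.** We claim that for all $z,\xi\in G$,
$$\big|\mathbb E_{b\in Y}\,g_0(z+mb)e(\xi b)\big|+\mathbb E_{b\in Y}\,g_0(z+mb)\le7/n.\tag{5}$$
The left side equals $\mathbb E_{b\in Y}\,g_0(z+mb)w(b)$, where $w(b)=1+\operatorname{Re}(\zeta e(\xi b))\in[0,2]$ for a suitable $\zeta$ of modulus one. Suppose it exceeds $7/n$, and let $h\in B':=B(\Gamma\cup\{\xi\},\rho/n^{10})$.

By (4), $|Y\triangle(Y+h)|\le2|Y|/n$. So replacing $b$ by $b+h$ in $g_0(z+mb)w(b)$ changes the average by at most $4/n$. Also $|w(b+h)-w(b)|\le2\pi n^{-10}\le1/n$. Hence
$$\mathbb E_{b\in Y}\,g_0(z+mb+mh)\,w(b)>\frac2n\ge\frac1n\,\mathbb E_{b\in Y}w(b).$$
Let $x'=z+mb$, where $b\in Y$ is drawn with probability proportional to $w(b)$. We have shown that $\mathbb E\,g(x'+h')\ge\gamma+1/n$ for all $h'$ in the dilate
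$$m\cdot B'=B\big(m^{-1}(\Gamma\cup\{\xi\}),\,n^{-10(k+1)}\big).$$
Thus $k+1$ is attainable, a contradiction. This proves (5).

**Step 3: a random solution.** Choose $a_1,\dots,a_t\in X$, $b_1,\dots,b_t\in Y$ and $y^0\in K\cap B(\Gamma,\rho/2)^t$ uniformly, independently of each other and of $x$. Put
$$y=x\mathbf 1+y^0+\sum_{i=1}^t(a_iu^i+b_iv^i)\in K.$$
Each $y_i-x$ is independent of $x$. It lies in $B(\Gamma,\rho)$ by (4), since $n$ is large. Therefore $\mathbb E\,g_0(y_i)\ge0$.

Fix $i$ and condition on all the variables except $a_i$ and $b_i$. Apply Lemma 1 and (5), and then average over the conditioned variables. This gives
$$\Big|\mathbb E\,g_0(y_i)\prod_{j>i}g(y_j)\Big|\le\sqrt2\,\Big(\frac7n-\mathbb E\,g_0(y_i)\Big)\le\frac{10}n.$$
Since $\prod_jg(y_j)-\gamma^t=\sum_i\gamma^{i-1}g_0(y_i)\prod_{j>i}g(y_j)$, it follows that
$$\mathbb E\prod_jg(y_j)\ge\alpha^t-10t/n\ge\alpha^t/2.$$

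By (3) and the bound $\rho/2\ge n^{-10n}$, the variable $y^0$ takes each value with probability at most $n^{10tn^2}/|K|$. By independence, the same is true of $y$. Hence
$$T(g)\ge n^{-10tn^2}\alpha^t/2\ge\exp(-O(\alpha^{-2t-1})).\qquad∎$$

## 4. Transference from a two-point estimate

**Proposition 3.** *Let $M$ be a large prime and $\log M\le L\le2\log M$. Suppose that $\sigma:G\to\mathbb R$ satisfies*
$$|\sigma|\le M^{1/8},\qquad|\mathbb E_x\,\sigma(x)\sigma(x+h)|\le L^{-6t}\quad\text{for all }h\ne0.\tag{6}$$
*If $0\le f\le\min(1+\sigma,L)$, then there is $g:G\to[0,1]$ with*
$$|\mathbb Ef-\mathbb Eg|+|T(f)-T(g)|\ll L^{-c},\qquad c=2^{1-t}/5.$$

*Proof.* The Fourier transform of $h\mapsto\mathbb E_x\sigma(x)\sigma(x+h)$ is $|\hat\sigma|^2$. So (6) gives
$$\varepsilon:=\|\hat\sigma\|_\infty\le(L^{-6t}+M^{-3/4})^{1/2}\ll L^{-3t}.$$
In particular $|\mathbb E\sigma|\le\varepsilon$ and $\mathbb Ef\le2$.

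**Step 1: construction of $g$.** For $h\ne0$ we have $0\le\mathbb E_xf(x)f(x+h)\le1+2\varepsilon+L^{-6t}\le2$. By Parseval,
$$\sum_\xi|\hat f(\xi)|^4=\mathbb E_h\big(\mathbb E_xf(x)f(x+h)\big)^2\le4+L^4/M\le5.$$
Put $\delta=L^{-1/5}$, $\Gamma=\{\xi:|\hat f(\xi)|\ge\delta\}$ and $B=B(\Gamma,\delta)$. Then $|\Gamma|\le5L^{4/5}$, so $|B|\ge M^{1/2}$ by (3). Write $f_B(x)=\mathbb E_{b\in B}f(x+b)$, define $\sigma_B$ in the same way, and let
$$g=\min(f_B,1).$$

The Fourier transform of $f-f_B$ is $\hat f(\xi)\,\mathbb E_{b\in B}(1-e(\xi b))$. Its modulus is at most $4\pi\delta$ on $\Gamma$ and at most $2\delta$ elsewhere. Moreover $0\le f_B-g\le|\sigma_B|$. Expanding the square and using (6) gives
$$\mathbb E\sigma_B^2\le L^{-6t}+M^{1/4}/|B|\le\delta^2.$$
Thus $\mathbb E|f_B-g|\le\delta$, and so
$$\|\hat f-\hat g\|_\infty\ll L^{-1/5}.\tag{7}$$
The coefficient at $\xi=0$ gives the required bound for $|\mathbb Ef-\mathbb Eg|$.

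**Step 2: densification.** Call a real function *tame* if its absolute value is at most $\min(2+\sigma,L)$ pointwise. Since $\sigma\ge-1$, the functions $f$ and $f-g$ are tame, as is every function $G\to[-1,1]$. We claim that, given tame $f_1,\dots,f_t$ and an index $j$, there is $f'_j:G\to[-1,1]$ with
$$T(f_1,\dots,f_t)^2\ll|T(f_1,\dots,f'_j,\dots,f_t)|+1/L.\tag{8}$$

To ease notation take $j=1$. Let $D(x)$ be the average of $f_2(y_2)\cdots f_t(y_t)$ over those $y\in K$ with $y_1=x$. Then $|D|\le L^t$, and $\mathbb E\,\phi D=T(\phi,f_2,\dots,f_t)$ for every $\phi:G\to\mathbb C$. By (2),
$$|\mathbb E\,\phi D|\le L^t\|\hat\phi\|_\infty.$$
Taking $\phi(x)=\sigma(x)e(-\xi x)$ shows that $\|\widehat{\sigma D}\|_\infty\le L^t\varepsilon$. Taking $\phi=\sigma D$ then shows that $|\mathbb E\,\sigma D^2|\le L^{2t}\varepsilon\ll1/L$. By Cauchy–Schwarz,
$$T(f_1,\dots,f_t)^2=(\mathbb Ef_1D)^2\le\mathbb E[2+\sigma]\cdot\mathbb E[(2+\sigma)D^2]\ll\mathbb ED^2+1/L.\tag{9}$$

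Next we show that $D$ is essentially bounded. Let $S=\{x:|D(x)|>2^{t-1}\}$. Bound $|f_2|,\dots,|f_t|$ by $2+\sigma$ one at a time, each time using (2) to discard the term containing $\sigma$. This gives
$$\mathbb E\,1_S|D|\le T(1_S,|f_2|,\dots,|f_t|)\le T(1_S,2,\dots,2)+tL^t\varepsilon=2^{t-1}\mathbb E1_S+tL^t\varepsilon.$$
In other words, the truncation $D'=\max(-2^{t-1},\min(D,2^{t-1}))$ satisfies $\mathbb E|D-D'|\le tL^t\varepsilon$. Hence
$$\mathbb ED^2\le\mathbb E\,D'D+tL^{2t}\varepsilon=T(D',f_2,\dots,f_t)+O(1/L).$$
Together with (9), this proves (8) with $f'_1=2^{1-t}D'$.

**Step 3: comparison of the counts.** Apply (8) successively at every index $j\ne i$, and then apply (2). For tame functions this yields
$$|T(f_1,\dots,f_t)|^{2^{t-1}}\ll\|\hat f_i\|_\infty+1/L.$$
Now $T(f)-T(g)$ is the sum of the $t$ terms $T(g,\dots,g,f-g,f,\dots,f)$. By (7), each of them is $O(L^{-c})$. ∎

## 5. The majorant

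From now on $N$ is large, and
$$L=\log N,\qquad W=\prod_{p\le\sqrt L}p,\qquad Z=L^{6t+14},\qquad R=N^{1/20}.$$
As usual, $\varphi$ and $\mu$ are the Euler and Möbius functions, and $\omega(d)$ is the number of prime factors of $d$.

**Proposition 4.** *Let $b\in\mathbb Z$, let $M\in[N^{9/10},N]$ be prime, and identify $G$ with $\{0,\dots,M-1\}$. There are a number $J$ with $L/\log L\ll J\le L$ and a function $\sigma:G\to[-1,\infty)$ satisfying (6), such that $1+\sigma(x)=J$ whenever $Wx+b$ is a prime greater than $R$.*

*Proof.* **The weight.** Let $\mathcal Q$ be the set of squarefree positive integers, including $1$, all of whose prime factors lie in $(Z,R]$. Put
$$J=\sum_{q\in\mathcal Q,\ q\le R}\frac1{\varphi(q)},\qquad\Pi=\prod_{Z<p\le R}\Big(1-\frac1p\Big)^{-1}.$$
By Mertens' estimate, $J\le\Pi\le L$. For squarefree $q$, the number $1/\varphi(q)$ is the sum of $1/n$ over all $n$ with the same prime factors as $q$. Hence
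$$\log R\le\sum_{n\le R}\frac1n\le J\prod_{p\le Z}\Big(1-\frac1p\Big)^{-1}\ll J\log L,$$
which is the lower bound for $J$.

For $q\in\mathcal Q$ and $n\in\mathbb Z$ define
$$\kappa_q(n)=\prod_{p\mid q}\frac{1-p1_{p\mid n}}{p-1},\qquad\nu(n)=\frac1J\Big(\sum_{q\in\mathcal Q,\ q\le R}\kappa_q(n)\Big)^2.$$
If $n$ is a prime greater than $R$, then $\kappa_q(n)=1/\varphi(q)$, so $\nu(n)=J$. Over a common period, the factors belonging to different primes $p$ are independent, with mean $0$ and mean square $1/(p-1)$. Thus the $\kappa_q$ are orthogonal with mean square $1/\varphi(q)$, and $\nu$ has mean $1$.

On expanding the products, the sum inside the square becomes $\sum_{d\mid n}\theta_d$, where
$$\theta_d=\mu(d)\,d\sum_{q\in\mathcal Q,\ q\le R,\ d\mid q}\frac1{\varphi(q)}.$$
This vanishes unless $d\in\mathcal Q$ and $d\le R$, in which case $|\theta_d|\le Jd/\varphi(d)\le J\Pi\le JL$. Squaring, we get $\nu(n)=\sum_{d\in\mathcal Q}\lambda_d1_{d\mid n}$ with $\lambda_d=J^{-1}\sum_{\operatorname{lcm}(d_1,d_2)=d}\theta_{d_1}\theta_{d_2}$. These coefficients satisfy
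$$|\lambda_d|\le3^{\omega(d)}L^3,\qquad\sum_d|\lambda_d|\le R^2L^3,\qquad\sum_d\frac{\lambda_d}d=1,\tag{10}$$
the last because $\nu$ has mean $1$. For $x\in\mathbb Z$ put
$$\sigma(x)=\nu(Wx+b)-1=\sum_{d\in\mathcal Q}\lambda_d\Big(1_{d\mid Wx+b}-\frac1d\Big).$$
Then $\sigma\ge-1$ and $|\sigma|\le R^2L^3\le M^{1/8}$.

**The two-point estimate.** Let $I$ be an interval of at most $M$ integers, and let $0<|h|<M$. Take $d_1,d_2\in\mathcal Q$ and put $k=\gcd(d_1,d_2)$. Since $W$ is coprime to $d_1d_2$, the conditions $d_1\mid Wx+b$ and $d_2\mid W(x+h)+b$ are compatible exactly when $k\mid h$. They then define one residue class modulo $d_1d_2/k$. Therefore
$$\sum_{x\in I}\Big(1_{d_1\mid Wx+b}-\frac1{d_1}\Big)\Big(1_{d_2\mid W(x+h)+b}-\frac1{d_2}\Big)=|I|\,\frac{k1_{k\mid h}-1}{d_1d_2}+O(1).$$
The numerator vanishes if $k=1$, and always has absolute value at most $\gcd(k,h)$. Taking the factor $k$ out of $d_1$ and $d_2$ and using (10), we obtain
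$$\frac1M\Big|\sum_{x\in I}\sigma(x)\sigma(x+h)\Big|\le L^6\Big(\sum_{d\in\mathcal Q}\frac{3^{\omega(d)}}d\Big)^2\sum_{k\in\mathcal Q,\ k>1}\frac{9^{\omega(k)}\gcd(k,h)}{k^2}+O\Big(\frac{R^4L^6}M\Big).\tag{11}$$
The sum over $d$ is at most $\Pi^3\le L^3$. Since $h$ has at most $L$ prime factors greater than $Z$, the sum over $k$ is
$$\prod_{Z<p\le R}\Big(1+\frac{9\gcd(p,h)}{p^2}\Big)-1\le\exp\Big(\sum_{p>Z}\frac9{p^2}+\frac{9L}Z\Big)-1\ll\frac LZ.$$
So (11) is $O(L^{13}/Z)=O(L^{-6t-1})$.

Finally, restrict $\sigma$ to $\{0,\dots,M-1\}$ and regard it as a function on $G$. A cyclic correlation with shift $0<h<M$ splits into two sums over intervals, with shifts $h$ and $h-M$. This proves (6). ∎

## 6. Proof of the theorem

Put $\alpha=C(\log L)^{-1/(2t+1)}$. The hypothesis forces $\alpha\le1$, so taking $C$ large makes $N$ large. The implied constants below do not depend on $C$. We have $W\le L^{\sqrt L}=N^{o(1)}$, and $W/\varphi(W)\gg\log L$ by Mertens' estimate.

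By Chebyshev's bound, $A$ has $\gg\alpha N/L$ elements greater than $R$, and they are all coprime to $W$. So for some $0\le b<W$, the set
$$A'=\{x\in\mathbb Z:\ Wx+b\in A,\ Wx+b>R\}\subseteq[0,N/W]$$
has $\gg\alpha N/(L\varphi(W))$ elements.

Let $\|V\|=1+\sum_{i,j}|V_{ij}|$, and choose a prime $M$ with $\|V\|N/W<M\le2\|V\|N/W$. Take $J$ and $\sigma$ from Proposition 4, and let $f=J1_{A'}$, regarded as a function on $G$. Then $0\le f\le\min(1+\sigma,L)$, and
$$\mathbb Ef\gg\alpha\cdot\frac JL\cdot\frac W{\varphi(W)}\gg\alpha.$$

Let $g$ be given by Proposition 3. Since $\alpha\ge1/\log L$, we have $\mathbb Eg\gg\alpha$. For $C$ large, Proposition 2 gives
$$T(g)\ge\exp\big(-O(C^{-2t-1}\log L)\big)\ge L^{-c/2}.$$
Hence $T(f)\ge L^{-c/2}-O(L^{-c})\ge\frac12L^{-c/2}$.

Each difference $y_i-y_j$ with $i\ne j$ is uniform on $G$, so the $y\in K$ with two equal coordinates contribute at most $t^2L^t/M$ to $T(f)$. This is less than $\frac12L^{-c/2}$. Therefore some $y\in(A')^t$ with distinct coordinates satisfies $Vy\equiv0\pmod M$.

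Every entry of $Vy$ has absolute value at most $\|V\|N/W<M$, so $Vy=0$ over the integers. Since $V\mathbf 1=0$, the vector $Wy+b\mathbf 1\in A^t$ is a solution with distinct coordinates. ∎
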